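\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Dyes}{\mathcal{D}_{yes}}
\newcommand{\Dno}{\mathcal{D}_{no}}
\newcommand{\fyes}{\boldsymbol{f}_{yes}}
\newcommand{\fno}{\boldsymbol{f}_{no}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\Mono}{\mathrm{Mono}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Cov}{\mathbf{Cov}}

\begin{document}
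\title{Simpler lower bounds and algorithms for monotonicity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Servedio and Tan proved the first polynomial lower bound for two-sided testing of monotonicity of Boolean functions, and gave an improved tester. We give short, elementary and self-contained proofs of their theorems, in the stronger forms known today.

{\bf Lower bound:} We prove in about a page that non-adaptive two-sided testers need $\Omega(\sqrt n/\log n)$ queries, which implies the original $\tilde\Omega(n^{1/5})$ bound. A yes-instance is a random monotone DNF. A no-instance consists of two independent yes-instances, placed on opposite halves of the cube. The proof is one coupling, and it applies to every hypergrid $\{1,\dots,m\}^n$ with no loss.

{\bf Upper bound:} Independently of the lower bound, we analyze a one-sided non-adaptive tester with $O(\sqrt n\,(\log n)^3/\eps^2)$ queries, which implies the original $\tilde O(n^{5/6}/\eps^4)$ bound. The analysis includes a short proof of the isoperimetric inequality that it uses.
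\end{abstract}

\section{Introduction}

Monotonicity of Boolean functions has been a benchmark problem in property testing since the work of Goldreich {\it et al.}~\cite{GGL00}. A function $f:\zo^n\to\zo$ is \emph{monotone} if changing an input bit from $0$ to $1$ never decreases it. It is \emph{$\eps$-far from monotone} if every monotone function disagrees with it on more than an $\eps$ fraction of the inputs. A tester has the following job:
\begin{quote}
{\it Using few queries to $f$, accept if $f$ is monotone and reject if $f$ is $\eps$-far from monotone, erring with probability at most $1/3$ in each case.}
\end{quote}
The tester is \emph{non-adaptive} if it chooses all its queries before seeing any answer, and \emph{one-sided} if it never rejects a monotone function.

Goldreich {\it et al.}\ showed that $O(n/\eps)$ queries suffice, and Chakrabarty and Seshadhri~\cite{CS13} reduced this to $\tilde O(n^{7/8}\eps^{-3/2})$. Fischer {\it et al.}~\cite{FLN02} showed that non-adaptive two-sided testers need $\Omega(\log n)$ queries. Chen, Servedio and Tan~\cite{CST14} improved both bounds, to $\tilde O(n^{5/6}\eps^{-4})$ and $\Omega(n^{1/5}(\log n)^{-2/5})$ respectively. For constant $\eps$ the non-adaptive complexity is now known to be $\tilde\Theta(\sqrt n)$. The upper bound is due to Khot, Minzer and Safra~\cite{KMS18}, and the lower bound to Chen, Waingarten and Xie~\cite{CWX17}, following~\cite{CDST15}. Polynomial lower bounds for adaptive testers were proved in~\cite{BB16,CWX17,CCC25}.

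Our contribution is the proofs, and we claim no new exponent. Theorems~\ref{thm:lb}, \ref{thm:grid} and~\ref{thm:alg} below imply Theorems 1, 2 and 3 of~\cite{CST14} respectively.

\medskip
{\bf Our lower bound.} The main result is the following.

\begin{theorem}\label{thm:lb}
Let $\eps_0=1/500$. Every non-adaptive tester, with two-sided error allowed, that distinguishes monotone functions $f:\zo^n\to\zo$ from functions $\eps_0$-far from monotone makes $\Omega(\sqrt n/\log n)$ queries. Hence every adaptive tester makes $\Omega(\log n)$ queries.
\end{theorem}

In~\cite{CST14} the passage to hypergrids is a separate reduction, with an extra gadget for odd side length. Here it only requires moving one threshold. We write $[m]=\{1,\dots,m\}$ and order $[m]^n$ coordinatewise.

\begin{theorem}\label{thm:grid}
For every $m\ge2$, Theorem~\ref{thm:lb} also holds for functions $f:[m]^n\to\zo$, with the same $\eps_0$ and with implied constants independent of $m$.
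\end{theorem}

{\bf Our algorithm.} We also reprove the upper bound, at the strength obtained in~\cite{KMS18}.

\begin{theorem}\label{thm:alg}
Monotonicity of $f:\zo^n\to\zo$ has a one-sided non-adaptive tester with distance parameter $\eps$ that makes $O(\sqrt n\,(\log n)^3/\eps^2)$ queries.
\end{theorem}

\subsection{The lower bound approach}

{\bf Background.} The proofs in~\cite{CST14,CDST15} compare two families of random linear threshold functions by means of multidimensional central limit theorems. Belovs and Blais~\cite{BB16} turned instead to Talagrand's random DNFs~\cite{Tal96}, truncated to the middle layers of the cube.

The arguments closest to ours are the non-adaptive bound of~\cite{CWX17} and the bounded-round bound of Chen, Chen, Cui, Pires and Stockwell~\cite{CCC25}. Both use random terms as an addressing scheme. A point that satisfies exactly one term is passed to a hidden function, such as a dictator or an anti-dictator, and points that satisfy no term or several terms are handled by separate rules. One then verifies monotonicity, estimates how many points have an address, and studies what a tester learns from a stronger oracle that reveals addresses.

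\medskip
{\bf This work.} We keep the random DNF and discard the addressing scheme. Our yes-function is the DNF itself, so it is visibly monotone. Our no-function uses a secret coordinate $\bj$ to choose between two independent copies of the yes-function. By independence, a constant fraction of the edges in direction $\bj$ are violated on average. Moreover, each possible term is included independently of all the others. The two copies can therefore be spliced into a single copy, and the queries notice this only if some included term is satisfied by queries on both sides of $\bj$. That is unlikely: nearby queries are rarely separated by $\bj$, and distant queries rarely share a term.

The tension between nearby and distant queries is familiar from~\cite{BB16,CWX17,PRW22,CDL24}. A single secret coordinate is used in~\cite{FLN02,CCC25}, and the spanning forest below is a device from the one-sided lower bound of~\cite{FLN02}. We have not seen the two-copy construction or the splicing argument elsewhere.

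\subsection{The approach of our algorithm}

The tester of~\cite{CST14} rests on a dichotomy theorem from~\cite{CS13}. We follow the outline of~\cite{KMS18} instead: prove a directed form of Talagrand's isoperimetric inequality~\cite{Tal93}, extract a large set of violated edges of bounded degree, and show that a random comparable pair often straddles one of them. The sorting operators come from~\cite{GGL00}. The dyadic telescoping and the greedy extraction come from~\cite{KMS18}. The functions $h_x$ and the use of concavity in Lemma~\ref{lem:halves} come from Black, Chakrabarty and Seshadhri~\cite{BCS23}, who call the $h_x$ tracker functions.

We shorten two steps. First, we enclose $f$ between functions $a_i\le f\le b_i$ and sort these along with $f$. This replaces the split operator of~\cite{KMS18} and the recolorings of~\cite{BCS23}. Second, we bound the probability that $f$ increases along a random pair by the rejection probability plus a shift in the mean. This replaces the treatment of persistence, total influence and middle layers in~\cite{KMS18}.

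\medskip
{\bf Organization of this paper.} Section~\ref{sec:lb} contains the entire proof of Theorem~\ref{thm:lb}. Section~\ref{sec:grid} extends it to hypergrids. Section~\ref{sec:alg}, which can be read separately, proves Theorem~\ref{thm:alg}.

\subsection{Preliminaries}

We assume $n\ge2$ and identify points of $\zo^n$ with subsets of $[n]$. Random objects are in boldface, and are uniform unless we say otherwise. We write $\dist(f,g)=\Pr[f(\bx)\ne g(\bx)]$, and $\dist(f,\Mono)$ for its minimum over monotone $g$. An \emph{$i$-edge} is a pair $(x,y)$ with $i\notin x$ and $y=x\cup\{i\}$. It is \emph{violated} if $f(x)=1$ and $f(y)=0$.

\section{The lower bound: Proof of Theorem~\ref{thm:lb}}\label{sec:lb}

Let $p=1/\sqrt n$ and $t=(n-1)/2+\sqrt n+1$. Give each set $T\subseteq[n]$ the weight $w(T)=p^{|T|}(1+p)^{-t}$. By the binomial theorem, the total weight of the subsets of $x$ is
\[
\lambda(x):=\sum_{T\subseteq x}w(T)=(1+p)^{|x|-t}.
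\]
To draw $\fyes\sim\Dyes$, \emph{mark} each $T\subseteq[n]$ independently with probability $1-e^{-w(T)}\le w(T)$, and set
\[
\fyes(x)=1\quad\Longleftrightarrow\quad x\text{ contains a marked set, or }|x|>t.
\]
This function is monotone, and $\Pr[\fyes(x)=0]=e^{-\lambda(x)}$ whenever $|x|\le t$. To draw $\fno\sim\Dno$, draw $\bg_0,\bg_1\sim\Dyes$ and $\bj\in[n]$ independently, and set
\[
\fno(x)=\begin{cases}\bg_0(x)&\text{if }\bj\notin x,\\ \bg_1(x)&\text{if }\bj\in x.\end{cases}
\]

\begin{proposition}\label{prop:far}
With probability at least $\eps_0$, the function $\fno$ is $\eps_0$-far from monotone.
\end{proposition}

\begin{proposition}\label{prop:couple}
For every set $Q$ of at most $q$ points, $\fyes$ and $\fno$ can be coupled so that they agree on all of $Q$ except with probability at most $4q\ln n/\sqrt n+q^2/n$.
\end{proposition}

These propositions give Theorem~\ref{thm:lb} as follows. Take a non-adaptive tester and lower its error to $\eps_0/4$ by a majority vote over a constant number of runs. Let $q$ be the resulting number of queries. The new tester rejects $\fyes$ with probability at most $\eps_0/4$, and rejects $\fno$ with probability at least $\eps_0(1-\eps_0/4)\ge3\eps_0/4$. Fixing its coins fixes its query set, so Proposition~\ref{prop:couple} gives
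\[
\frac{4q\ln n}{\sqrt n}+\frac{q^2}{n}\ge\frac{\eps_0}{2}.
\]
Thus $q=\Omega(\sqrt n/\log n)$. An adaptive $k$-query tester can be simulated non-adaptively by querying the fewer than $2^k$ points in its decision tree, so $k=\Omega(\log n)$.

\subsection{Proof of Proposition~\ref{prop:far}}

Fix $\bj=j$ and choose a random $j$-edge $(\bx,\by)$. The size $|\bx|$ is binomial, with mean $t-\sqrt n-1$ and variance at most $n/4$. By Chebyshev's inequality, $t-3\sqrt n\le|\bx|\le t-1$ with probability at least $3/4$. For any such edge $(x,y)$ we have $\lambda(x)\ge(1+p)^{-3/p}\ge e^{-3}$ and $\lambda(y)\le1$. Since $\bg_0$ and $\bg_1$ are independent, it is violated with probability
\[
\Pr[\bg_0(x)=1]\cdot\Pr[\bg_1(y)=0]=\big(1-e^{-\lambda(x)}\big)e^{-\lambda(y)}\ge\big(1-e^{-e^{-3}}\big)e^{-1}>\frac1{60}.
\]
So the expected fraction of violated $j$-edges is at least $1/80$. The $2^{n-1}$ $j$-edges are disjoint, and a monotone function differs from $\fno$ at an endpoint of each violated one. Hence $\E[\dist(\fno,\Mono)]\ge1/160\ge2\eps_0$. As the distance is at most $1$, it exceeds $\eps_0$ with probability at least $\eps_0$.\qed

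\subsection{Proof of Proposition~\ref{prop:couple}}

Both functions equal $1$ when $|x|>t$, so we may assume that $|x|\le t$ for all $x\in Q$. Draw $\fno$ from $\bg_0,\bg_1,\bj$, and split $Q$ into $Q_0=\{x\in Q:\bj\notin x\}$ and $Q_1=Q\setminus Q_0$. Build $\fyes$ as follows:
\begin{quote}
a set $T$ is marked or unmarked as in $\bg_0$ if it is contained in some point of $Q_0$, and as in $\bg_1$ otherwise.
\end{quote}
For each value of $\bj$ these marks are independent and have the right probabilities, so $\fyes\sim\Dyes$. On $Q_0$ we have $\fyes=\bg_0=\fno$. On $Q_1$ we have $\fyes=\bg_1=\fno$, unless $\bg_0$ or $\bg_1$ marks a subset of $x\cap y$ for some $x\in Q_0$ and $y\in Q_1$. Given $\bj$, the probability of a disagreement on $Q$ is therefore at most
\begin{equation}\label{eq:fail}
2\sum_{x\in Q_0}\sum_{y\in Q_1}\lambda(x\cap y).
\end{equation}

Join two points of $Q$ if their Hamming distance is at most $d:=4\sqrt n\ln n$, and fix a spanning forest of this graph. The forest has fewer than $q$ edges, and the ends of each differ in at most $d$ coordinates. So, except with probability $qd/n=4q\ln n/\sqrt n$, the coordinate $\bj$ is constant on every connected component. In that case any $x\in Q_0$ and $y\in Q_1$ satisfy $|x\triangle y|>d$. Then $|x\cap y|=(|x|+|y|-|x\triangle y|)/2\le t-d/2$, and
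\[
\lambda(x\cap y)\le(1+p)^{-d/2}\le e^{-pd/4}=1/n.
\]
Since $2|Q_0||Q_1|\le q^2$, the quantity~\eqref{eq:fail} is then at most $q^2/n$.\qed

\section{A lower bound for general hypergrid domains}\label{sec:grid}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $\mu=\lfloor m/2\rfloor/m\ge1/3$, and define the order-preserving map $\phi:[m]^n\to\zo^n$ by $\phi(u)=\{i:u_i>\lceil m/2\rceil\}$. Use the construction of Section~\ref{sec:lb} with $t=\mu(n-1)+\sqrt n+1$, and consider the functions $\fyes\circ\phi$ and $\fno\circ\phi$. The first is monotone. Proposition~\ref{prop:couple}, applied to $\phi(Q)$, holds for these functions because its proof does not use the value of $t$.

For Proposition~\ref{prop:far}, fix $\bj=j$ and pair each $u$ having $u_j\le\lfloor m/2\rfloor$ with the point obtained by adding $\lceil m/2\rceil$ to $u_j$. This gives $\mu m^n$ disjoint comparable pairs. The map $\phi$ sends a random one of them to a $j$-edge $(\bx,\by)$ for which $|\bx|$ is binomial with parameters $n-1$ and $\mu$. Again $|\bx|$ has mean $t-\sqrt n-1$ and variance at most $n/4$, so this edge is violated with probability at least $1/80$. The expected distance of $\fno\circ\phi$ from monotonicity is thus at least $\mu/80\ge2\eps_0$. Both propositions therefore hold on $[m]^n$, and the theorem follows as before.
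\end{proof}

\section{The algorithm}\label{sec:alg}

Fix $f:\zo^n\to\zo$. A \emph{charging} assigns each violated edge to one of its two endpoints. For $R\subseteq[n]$, let $s_R(x)$ be the number of edges charged to $x$ whose direction lies in $R$, and let $s=s_{[n]}$. The following inequality is due to~\cite{KMS18}, up to a logarithmic factor that was removed by Pallavoor, Raskhodnikova and Waingarten~\cite{PRW22}. We prove it in the next two subsections.

\begin{theorem}\label{thm:iso}
For every charging, $\dist(f,\Mono)\le28\,\E\sqrt{s(\bx)}$.
\end{theorem}

\subsection{Sorting operators}

The operator $S_i$ acts on a Boolean function by putting its two values on each $i$-edge in increasing order. Write $a\le_i b$ if $a(x)\le b(y)$ for every $i$-edge $(x,y)$. We need three facts.
\begin{enumerate}
\item[(S1)] $S_i$ preserves means and the pointwise order $\le$. Hence $\dist(S_ia,S_ib)\le\dist(a,b)$, since $S_ia$ and $S_ib$ both lie between $S_i\min(a,b)$ and $S_i\max(a,b)$.
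\item[(S2)] For $j\ne i$, the operator $S_j$ preserves the relation $\le_i$, since it acts in the same order-preserving way on the two halves $i\notin x$ and $i\in x$. Taking $a=b$, we see that a direction with no violated edges stays that way. So any composition $W$ of sorting operators satisfies $WW=W$, and sorting in all $n$ directions produces a monotone function.
\item[(S3)] If $a\le b$ and $a\le_i b$, then $a\le S_ib$ and $S_ia\le b$. Indeed, on an $i$-edge $(x,y)$ we have $a(x)\le\min(b(x),b(y))$ and $\max(a(x),a(y))\le b(y)$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:iso}}

We begin with the undirected inequality of~\cite{Tal93}, in the robust form of~\cite{KMS18}. The proof is the usual induction (cf.~\cite{Tal93,Bob97}).

\begin{lemma}\label{lem:undirected}
Let $h,c_1,\dots,c_k:\zo^k\to\zo$. Suppose that, for each $i$, every $i$-edge on which $h$ is not constant has an endpoint where $c_i=1$. Then $\Var h\le\E\sqrt{c_1+\dots+c_k}$.
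\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Let $h_0,h_1$ be the restrictions of $h$ obtained by fixing the last coordinate, and put $V=(\Var h_0+\Var h_1)/2$ and $\delta=\E c_k$. We have $|\E h_0-\E h_1|\le2\delta$, so
\[
0\le\Var h-V=(\E h_0-\E h_1)^2/4\le\delta^2.
\]
Since $\Var h+V\le1$, it follows that $(\Var h)^2\le V^2+\delta^2$. By induction, $\E\sqrt{c_1+\dots+c_{k-1}}\ge V$. Jensen's inequality for the Euclidean norm of the vector $(\sqrt{c_1+\dots+c_{k-1}},\,c_k)$ now gives $\E\sqrt{c_1+\dots+c_k}\ge\sqrt{V^2+\delta^2}\ge\Var h$.
\end{proof}

Given an ordered set $R\subseteq[n]$ and a subset $A\subseteq R$, let $S_A$ apply the operators $S_i$, $i\in A$, in the order inherited from $R$.

\begin{lemma}\label{lem:halves}
For a uniformly random $\bA\subseteq R$, we have $\E\dist(S_{\bA}f,S_{R\setminus\bA}f)\le4\,\E\sqrt{s_R(\bx)}$.
\end{lemma}

\begin{proof}
For $i\in R$, obtain $a_i$ from $f$ by changing $1$ to $0$ at every lower endpoint that is charged with its $i$-edge. Obtain $b_i$ from $f$ by changing $0$ to $1$ at every upper endpoint that is charged with its $i$-edge. Then
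\[
a_i\le f\le b_i,\qquad a_i\le_i b_i,\qquad \sum_{i\in R}(b_i-a_i)=s_R.
\]
For each point $x$, define Boolean functions of $A\subseteq R$ by
\[
h_x(A)=(S_Af)(x),\qquad c_{x,i}(A)=(S_Ab_i)(x)-(S_Aa_i)(x).
\]

We first check that these satisfy the hypothesis of Lemma~\ref{lem:undirected}. If $A\triangle A'=\{i\}$, then $S_Aa_i\le S_{A'}b_i$. To see this, use (S1) and (S2) for the directions before $i$, then (S3) for direction $i$, then (S1) for the directions after $i$. Now suppose that $h_x(A)=1$ and $h_x(A')=0$. If $c_{x,i}$ vanished at both $A$ and $A'$, we would have $(S_Aa_i)(x)=1$ and $(S_{A'}b_i)(x)=0$, a contradiction. Lemma~\ref{lem:undirected} therefore gives
\begin{equation}\label{eq:tracker}
\Pr\big[h_x(\bA)\ne h_x(R\setminus\bA)\big]\le2\,\E|h_x-\E h_x|=4\Var h_x\le4\,\E_{\bA}\sqrt{\textstyle\sum_{i\in R}c_{x,i}(\bA)}.
\end{equation}

Next, call $\sum_{i\in R}(b_i-a_i)(x)$ the \emph{load} of $x$. We claim that applying one operator $S_j$ to $f$ and to all the $a_i$ and $b_i$ does not increase the average square root of the load. We use only the relations $a_i\le f\le b_i$, which sorting preserves, so the claim can be iterated. Consider a $j$-edge. Its total load does not change, and there are two cases.
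\begin{itemize}
\item If $f$ takes both values on the edge, then each $a_i$ is $0$ where $f$ is $0$, and each $b_i$ is $1$ where $f$ is $1$. So all the functions are sorted by the same permutation of the endpoints, and the two loads are merely permuted.
\item If $f=0$ on the edge, then every $a_i$ vanishes there, and the new load of the upper endpoint is at least each of the two old loads. If $f=1$ on the edge, the same holds for the lower endpoint. By concavity, the sum of the two square roots does not increase.
\end{itemize}
Thus $\E_{\bx}\sqrt{\sum_ic_{\bx,i}(A)}\le\E_{\bx}\sqrt{s_R(\bx)}$ for every $A$. Averaging~\eqref{eq:tracker} over $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Give each direction an independent uniform time in $(0,1]$. Let $\bff_r$ be the result of sorting $f$ in the directions with time at most $r$, in order of time. Then $\bff_1$ is monotone, and $\bff_r=f$ for all small enough $r>0$.

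Fix $r\in(0,1]$, and let $\bW$ and $\bW'$ perform the sorts with times in $(0,r/2]$ and $(r/2,r]$ respectively. Using $\bW'\bW'=\bW'$ and (S1),
\[
\dist(\bff_r,\bff_{r/2})\le\dist(\bW'\bW f,\bW'\bW'f)+\dist(\bW'f,\bW f)\le2\dist(\bW f,\bW'f).
\]
The pair $(\bW,\bW')$ is distributed as $(S_{\bA},S_{\bR\setminus\bA})$, where $\bR$ contains each direction independently with probability $r$ and is ordered at random, and $\bA$ is a uniform subset of $\bR$. Since $\E_{\bR}s_{\bR}(x)=r\,s(x)$, Lemma~\ref{lem:halves} and Jensen's inequality give
\[
\E\dist(\bff_r,\bff_{r/2})\le8\sqrt r\;\E\sqrt{s(\bx)}.
\]
Sum over $r=1,\frac12,\frac14,\dots$ and note that $8/(1-2^{-1/2})<28$.
\end{proof}

\subsection{The pair tester and its analysis}

\begin{framed}
\noindent\texttt{pair-tester}$(p)$:
\begin{enumerate}
\item Draw $\bx\in\zo^n$ uniformly.
\item Put each coordinate in $\bT$ independently with probability $p$, and let $\by=\bx\cup\bT$.
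\item Reject if $f(\bx)>f(\by)$.
\end{enumerate}
\end{framed}

\begin{proposition}\label{prop:tester}
Let $D\ge1$ and $0<\sigma\le1$ satisfy $\sigma D\le\sqrt n$. Suppose that $G$ is a set of at least $\sigma D2^n$ violated edges, with at most $D$ of them at any point. Then for $p=\sigma/(4\sqrt n)$, \texttt{pair-tester}$(p)$ rejects with probability at least $\sigma^2D/(16\sqrt n)$.
\end{proposition}

\begin{proof}
Let $\rho$ be the rejection probability. The bits of $\by$ are independent with mean $(1+p)/2$. So the density $\psi$ of $\by$ with respect to the uniform distribution has variance $(1+p^2)^n-1\le2p^2n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:shift}
\Pr[f(\bx)<f(\by)]=\rho+\E f(\by)-\E f(\bx)=\rho+\Cov(f,\psi)\le\rho+p\sqrt n=\rho+\sigma/4.
\end{equation}

Let $\beta(z)=\Pr[f(z\cup\bT)=1]$. For an $i$-edge $(x,z)\in G$, consider the event that $\bx=x$, that $i$ is the only element of $\bT$ that is the direction of an edge of $G$ at $x$, and that $f(\by)=0$. These events are disjoint, and each causes rejection. Given $\bx=x$ and $i\in\bT$, the point $\by$ has the unconditional distribution of $z\cup\bT$. So the event has probability at least $2^{-n}p\,(1-pD-\beta(z))$.

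Now $pD\le1/4$, and each upper endpoint $z$ has $f(z)=0$ and lies on at most $D$ edges of $G$. Also, $2^{-n}\sum_{z:f(z)=0}\beta(z)$ is exactly the left side of~\eqref{eq:shift}. Summing over $G$ gives
\[
\rho\ge p\Big(\tfrac34\sigma D-D\big(\rho+\tfrac{\sigma}{4}\big)\Big)=pD\Big(\frac\sigma2-\rho\Big).
\]
Hence $\rho\ge pD\sigma/4=\sigma^2D/(16\sqrt n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

Let $0<\eps\le1$ and $L=\lceil\log_2n\rceil+1$. For each $D\in\{1,2,4,\dots,2^{L-1}\}$ put $\sigma_D=\eps/(40L\sqrt D)$, and run \texttt{pair-tester}$(\sigma_D/(4\sqrt n))$ independently $\Theta(L^2\sqrt n/\eps^2)$ times. Reject if any run rejects. This algorithm is one-sided and non-adaptive, and it makes $O(L^3\sqrt n/\eps^2)$ queries.

Suppose that $f$ is $\eps$-far from monotone. In the graph of violated edges, repeatedly delete a vertex of maximum degree and charge its remaining edges to it. Let $G_D$ consist of the edges charged to the points $x$ with $D/2<s(x)\le D$. Just before the first of these points is deleted, all of $G_D$ is present and the maximum degree is at most $D$. So $G_D$ has at most $D$ edges at any point. By Theorem~\ref{thm:iso},
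\[
\frac{\eps2^n}{28}\le\sum_x\sqrt{s(x)}\le\sum_D|G_D|\sqrt{2/D}.
\]
Since $28\sqrt2<40$, some $D$ has $|G_D|\ge\sigma_DD2^n$. We also have $\sigma_DD\le\sqrt n$, because $D<2n$. By Proposition~\ref{prop:tester}, each run for this $D$ rejects with probability at least $\sigma_D^2D/(16\sqrt n)=\Omega(\eps^2/(L^2\sqrt n))$. With a large enough constant in the number of runs, the algorithm rejects with probability at least $2/3$.\qed

\end{document}
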